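# Frobenius$_\infty$ invariants of homotopy Gerstenhaber algebras over an arbitrary ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Merkulov's $F_\infty$-invariant to arbitrary commutative ground rings, with no finiteness condition on cohomology, and prove the Hertling–Manin identity for it. We then refine it by non-linear operations modelled on critical values, and show that these are all the natural operations on formal families. In characteristic zero they amount to the Hertling–Manin identity. In characteristic $p$ they impose new restrictions and carry new information. As an application, the refined invariant classifies isolated hypersurface singularities.

## 1. Introduction

The extended moduli space of a deformation problem often has a multiplication on its tangent sheaf. Merkulov [Me1, Theorem B] traced this to a functor

$$
\boxed{\begin{array}{c}\text{homotopy Gerstenhaber algebras}\\ \text{with finite-dimensional cohomology}\end{array}}\ \xrightarrow{\ F_\infty\ }\ \boxed{F_\infty\text{-manifolds}}
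$$

In [Me2] he showed that the resulting product on the cohomology of the tangent sheaf satisfies the identity of Hertling and Manin [HM],

$$
P_{X\circ Y}=X\circ P_Y+Y\circ P_X,\qquad P_X(Z,Z'):=[X,Z\circ Z']-[X,Z]\circ Z'-Z\circ[X,Z'],\tag{HM}
$$

with the usual signs for odd fields. A manifold with a unital commutative associative tangent product satisfying (HM) is an *$F$-manifold*. Merkulov's constructions, like Dotsenko's later study of (HM) in [Do], require characteristic zero. Verstraete [Ve] has developed the Maurer–Cartan formalism in positive characteristic for pre-Lie algebras with divided powers, where there is no product to consider.

We determine what becomes of this functor over an arbitrary ring. The identity (HM) survives, but as the infinitesimal part of a stronger structure.

Throughout, $k$ is a commutative graded ring concentrated in even degrees, for example $\mathbb Z$, a field $K$, or $K[u^{\pm1}]$ with $|u|=2$. Homotopy Gerstenhaber algebras are unital brace algebras, the standard integral model for $E_2$-algebras (Sect. 2.1). We take them to be flat over $k$. We call one *split* if, as a complex, it is the sum of a free module $\mathbf H$ with zero differential and a contractible complex of projective modules. Both conditions are automatic over $K$ and $K[u^{\pm1}]$.

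**Theorem A.** *Let $\mathfrak g$ be a split homotopy Gerstenhaber algebra over $k$, with cohomology $\mathbf H$ of any rank. The formal pointed graded manifold $\mathcal H$ modelled on $\mathbf H[2]$ carries*

1. *a homological vector field $\partial$ vanishing to second order at the origin;*
2. *a sheaf $\mathfrak g_\Gamma$ of homotopy Gerstenhaber algebras;*
3. *an $\mathcal O_{\mathcal H}$-linear homotopy equivalence $(\mathcal T_{\mathcal H},[\partial,\cdot\,])[-2]\to\mathfrak g_\Gamma$.*

*Up to diffeomorphisms and gauge transformations these data are canonical, and they are compatible with quasi-isomorphisms. The induced product on the cohomology of $\mathcal T_{\mathcal H}$ is unital, graded commutative and associative, and it satisfies* (HM).

In particular $\mathcal T_{\mathcal H}$ inherits an $A_\infty$-structure. In characteristic zero the formality of the little disks operad gives a $C_\infty$-structure, as in [Me1]. Over a general ring this is impossible (Sect. 3.4).

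To state the refinement, let $R=k\oplus\mathfrak m$ be a dg commutative algebra with $\mathfrak m$ nilpotent. Let $x=(x_1,\dots,x_n)$ be even variables, with dual variables $\xi_i$ of degree $2-|x_i|$. For a power series $F(x)$ over a commutative $R$-algebra and a polynomial $W\in\mathfrak m[\xi]$, both of degree 2, put

$$
W*F:=\operatorname{crit}_{x,\xi}\big(F(x)-x\cdot\xi+W(\xi)\big).
$$

The critical point $x=\nabla W(\xi)$, $\xi=\nabla F(x)$ is found by iteration, so no division occurs.

**1.1. Definition.** Let $D$ be the deformation functor $\mathsf{Def}_{\mathfrak g}$, or the functor of points of an even formal $F$-manifold on even algebras $R$. A *Legendre structure* on $D$ is a collection of maps
$$\Lambda_W:D(R[[x]])\to D(R),$$
indexed by closed $W\in\mathfrak m[\xi]$ of degree 2 and natural in $R$, with the following properties.

- **(L1)** $\Lambda_{c\cdot\xi}F=F(c)$.
- **(L2)** Put $F_W(c)=\Lambda_{W+c\cdot\xi}F$. For closed even $H\in R[\xi]$ and $\varepsilon^2=0$,
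$$\Lambda_{W+\varepsilon H}F=F_W(0)+\varepsilon H\big(\partial_1F_W(0),\dots,\partial_nF_W(0)\big),$$
where $H$ is evaluated in the tangent algebra at $F_W(0)$.
- **(L3)** $\Lambda_W(\Lambda_SF)=\Lambda_{W*S}F$. Here $S(x',\xi)\in R[\xi][[x']]$ has $S(0,\xi)\in\mathfrak m[\xi]$, and $W$ depends on the variables dual to $x'$.

A *Legendre $F$-manifold* is an even formal $F$-manifold with a Legendre structure.

Thus one can take critical values of a family of deformations as though it were a function.

**Theorem B.** *For every homotopy Gerstenhaber algebra $\mathfrak g$ over $k$, the functor $\mathsf{Def}_{\mathfrak g}$ has a Legendre structure given by universal formulae with integer coefficients. This defines a functor on the derived category. Every map $\mathsf{Def}_{\mathfrak g}(k[[x]])\to\mathsf{Def}_{\mathfrak g}(R)$ which is natural in $\mathfrak g$ is one of the $\Lambda_W$. If $\mathfrak g$ is split with even cohomology, then $\mathcal H$ is canonically a Legendre $F$-manifold.*

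Put $\theta=dz-\xi\cdot dx$. For $H\in k[[x]][\xi]$, let $V_H$ be the vector field which preserves $\theta$ and has $\theta(V_H)=H$. The Poisson bracket is $\{H,H'\}=\theta([V_H,V_{H'}])$. If a prime $p$ is zero in $k$, put $H^{[p]}=\theta(V_H^p)$.

**Theorem C.** (i) *If $k\supset\mathbb Q$, every finite-dimensional even formal $F$-manifold has exactly one Legendre structure. If $k$ is torsion-free, it has at most one.*

(ii) *For any $\mathfrak g$ and any $F\in\mathsf{Def}_{\mathfrak g}(k[[x]])$, the ideal of relations among the Kodaira–Spencer classes,*
$$
J_F=\{H\in k[[x]][\xi]:\ H(x,\partial_1F,\dots,\partial_nF)=0\text{ in the cohomology of }\mathfrak g_F\},
$$
*is closed under the Poisson bracket. In characteristic $p$ it contains $H^{[p]}$ for every homogeneous $H\in J_F$.*

For example, the dihedral $F$-manifold $I_2(n)$ does not come from a homotopy Gerstenhaber algebra in any odd characteristic dividing $n$.

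The *spectral cover* of an $F$-manifold is the spectrum of its tangent algebra. When it is smooth, the Legendre axioms describe the image of our functor exactly. For a power series $f$, let $\mathfrak g_f$ be its 2-periodic curved Hochschild complex.

**Theorem D.** *Let $K$ be a field of characteristic $\ne2$ and let $k=K[u^{\pm1}]$. The assignment $f\mapsto\mathcal H(\mathfrak g_f)$ is a bijection between*

- *right equivalence classes of series $f\in(y_1,\dots,y_n)^3\subset K[[y]]$, $n\ge0$, with finite-dimensional Jacobian algebra, and*
- *isomorphism classes of finite-dimensional Legendre $F$-manifolds with smooth spectral cover whose tangent algebra at the origin is local with residue field $K$.*

In characteristic $p$ the inequivalent series $y^{p+1}$ and $y^p+y^{p+1}$ have isomorphic $F$-manifolds, so the Legendre structure is a strictly finer invariant. We do not decide whether every Legendre $F$-manifold with singular spectral cover is realized.

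Several ingredients come from earlier work.

- The operation $*$ is the composition of Voronov's thick morphisms [Vo]. Its relation to maps with multiplicative differential is due to Voronov and Khudaverdian [Kh].
- Commuting flows on $F$-manifolds were studied in [LPR].
- The equivalence of (HM) with involutivity of the spectral cover is from [HMT], and the operation $H^{[p]}$ is that of [BK]. For families of categories in characteristic zero, coisotropy of the singular support is an idea of Arinkin.
- Over $\mathbb C$, Theorem D is the formal version of a theorem of Hertling [He].

The paper is organized as follows.

- Section 2 constructs the deformation functor and the data of Theorem A without division.
- Section 3 computes a universal example and proves Theorems A and B.
- Section 4 proves Theorem C.
- Section 5 proves Theorem D.

## 2. Deformation functors over a ring

**2.1. Homotopy Gerstenhaber algebras.** Let $B\mathfrak g=\bigoplus_{r\ge0}\mathfrak g[1]^{\otimes r}$ be the tensor coalgebra, and let $\mathrm{pr}$ be the projection onto its primitive part $\mathfrak g[1]$. A homotopy Gerstenhaber structure is a dg bialgebra structure on $B\mathfrak g$, with the empty word as unit, such that $\mathrm{pr}(\omega\cdot\omega')=0$ whenever $\omega$ has length $\ge2$ (cf. [GV, KS]). The components of the differential are $A_\infty$-products $m_r$. Those of the multiplication are the braces $a\{b_1,\dots,b_q\}=\mathrm{pr}(a\cdot[b_1|\dots|b_q])$.

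A unit is a strict $A_\infty$-unit on which all braces with $q\geq1$ vanish. One can be adjoined to any non-unital algebra. Morphisms preserve all operations. Normalized Hochschild cochains are an example. So is any dg commutative algebra, with the shuffle product on $B\mathfrak g$.

We write $\circ$ for the product defined by $m_2$, both on $\mathfrak g$ and on its shifts. Differentiating $a\cdot b=a\{b\}+[a|b]\pm[b|a]$ shows that $\circ$ is graded commutative in cohomology.

We use the following description of free algebras [KS, DW]. *The free non-unital algebra has a basis of planar rooted trees. White vertices are labelled by generators and have any number of children; they represent braces. Black vertices have $r\ge2$ children and represent $m_r$.* This holds over $\mathbb Z$, because the defining relations show that the trees span, and they are independent over $\mathbb Q$.

*Flat* means that $\mathfrak g\otimes-$ is exact and preserves acyclicity. A quasi-isomorphism of flat complexes remains one after tensoring with any complex. The derived category is obtained by inverting quasi-isomorphisms of flat algebras.

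**2.2. The deformation functor.** A *test algebra* is a dg commutative algebra $R=k\oplus\mathfrak m$ in which $\mathfrak m$ is a nilpotent dg ideal and odd elements square to zero. We also allow power series rings $R[[t]]$ in any set of variables. In that case $V\otimes R[[t]]$ means $(V\otimes R)[[t]]$, whose homogeneous elements are arbitrary formal sums of monomials of a fixed degree. In a vector field or a substitution, each monomial must occur in only finitely many components. *Order* means $(\mathfrak m,t)$-adic order.

If $\Gamma\in\mathfrak g[1]\otimes\mathfrak m$ has degree 1, then $\Gamma^2$ is primitive. The *Maurer–Cartan* (MC) equation is
$$d\Gamma+\Gamma^2=0 .$$
For a solution, $d_\Gamma=d+[\Gamma,\cdot\,]$ defines a new homotopy Gerstenhaber structure $\mathfrak g_\Gamma$ on $\mathfrak g\otimes R$. Its cohomology is the *tangent algebra* at $\Gamma$.

The gauge group consists of the group-like elements $G(a)=\sum_{r\ge0}[a|\dots|a]$, where $a\in\mathfrak g[1]\otimes\mathfrak m$ has degree 0. It acts by
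$$
G\cdot\Gamma=G\Gamma G^{-1}-(dG)G^{-1}=\Gamma-(d_\Gamma G)G^{-1}.
$$
We write $\sim$ for gauge equivalence and $\mathsf{Def}_{\mathfrak g}(R)$ for the set of orbits. If $a$ has order $j$, then $G(a)\cdot\Gamma\equiv\Gamma-da$ modulo order $j+1$. Translation by $\Gamma$ identifies the MC elements and gauge action of $\mathfrak g_\Gamma$ with those of $\mathfrak g\otimes R$.

Conjugation by $G$ is an isomorphism of dg bialgebras $B\mathfrak g_\Gamma\to B\mathfrak g_{G\cdot\Gamma}$, so it identifies the tangent algebras. Let $X$ be a closed even derivation of $R$, or along a homomorphism out of $R$. Then $X\Gamma$ is a cocycle, and
$$
X(G\cdot\Gamma)=G\big(X\Gamma-d_\Gamma(G^{-1}XG)\big)G^{-1}.\tag{1}
$$
Also, for a cocycle $Z$ and $\varepsilon^2=0$, the class of $\Gamma+\varepsilon Z$ depends only on the cohomology class of $Z$. Hence the right side of (L2) and the ideal $J_F$ depend only on gauge classes.

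**2.2.1. Lemma.** *If $b\in\mathfrak g[1]\otimes\mathfrak m$ has degree $-1$ and order $j$, then $\Gamma$ is fixed by a gauge transformation congruent to $1+db$ modulo order $j+1$.*

**Proof.** Write $[b|\omega]$ for concatenation. Solve $a=\mathrm{pr}\,d_\Gamma[b|G(a)]$ by iteration. Put $G=G(a)$ and $\zeta=d_\Gamma[b|G]-G+1$. Then $\mathrm{pr}\,\zeta=0$ and
$$\Delta\zeta=1\otimes\zeta+\zeta\otimes G-[b|G]\otimes d_\Gamma G .$$
Applying $\mathrm{pr}\otimes1$ gives $\zeta=-[b|d_\Gamma G]$. Since $d_\Gamma\zeta=-d_\Gamma G$, we obtain $d_\Gamma G=d_\Gamma[b|d_\Gamma G]$. Induction on the order gives $d_\Gamma G=0$. $\square$

The next statement is a Goldman–Millson theorem; compare [Ve].

**2.2.2. Proposition.** *A quasi-isomorphism $\phi:\mathfrak g\to\mathfrak g'$ induces bijections $\mathsf{Def}_{\mathfrak g}(R)\to\mathsf{Def}_{\mathfrak g'}(R)$.*

**Proof.** We use induction on the order $j$. Congruences are modulo order $j+1$, and the cone of $\phi$ is acyclic in each order.

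For surjectivity, let $\Gamma'$ be an MC element. Suppose that $r=d\Gamma+\Gamma^2$ and $\phi\Gamma-\Gamma'$ have order $j$. Then $dr\equiv0$ and $\phi r\equiv d(\phi\Gamma-\Gamma')$. Hence $r\equiv dc$ and $\phi\Gamma-\Gamma'\equiv\phi c+da'$ for some $c,a'$ of order $j$. Replace $\Gamma$ by $\Gamma-c$ and $\Gamma'$ by $G(-a')\cdot\Gamma'$.

For injectivity, suppose that $G(a')\cdot\phi\Gamma_1=\phi\Gamma_2$, where $a'$ and $c=\Gamma_2-\Gamma_1$ have order $j$. Then $dc\equiv0$ and $\phi c\equiv-da'$. Hence $c\equiv-da$ and $a'\equiv\phi a+db$. By Lemma 2.2.1, some $G_b\equiv1+db$ fixes $\phi\Gamma_1$. Replace $\Gamma_1$ by $G(a)\cdot\Gamma_1$ and $G(a')$ by $G(a')G_b^{-1}G(\phi a)^{-1}$. $\square$

**2.2.3. Lemma.** *Let $\varepsilon_1,\dots,\varepsilon_r$ be even parameters with $\varepsilon_i^2=0$, and put $\varepsilon_I=\prod_{i\in I}\varepsilon_i$. Let $\Gamma$ be an MC element independent of them, and let $j\geq1$. If $\Gamma+\sum_{|I|\ge j}\varepsilon_IZ_I\sim\Gamma$, then $Z_I$ is $d_\Gamma$-exact for $|I|=j$.*

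**Proof.** Let $G$ carry $\Gamma$ to the given element. Its value at $\varepsilon=0$ fixes $\Gamma$, so we may assume that $G=1+\sum_{|I|=i}\varepsilon_Ia_I+\cdots$ with $i\ge1$. Then
$$G\cdot\Gamma=\Gamma-\sum_{|I|=i}\varepsilon_I\,d_\Gamma a_I+\cdots .$$
If $i<j$, the $a_I$ are closed, so each $1-\varepsilon_Ia_I$ is a gauge transformation fixing $\Gamma$. Multiplying $G$ on the right by these raises $i$. At $i=j$ we get $Z_I=-d_\Gamma a_I$. $\square$

**2.3. The versal solution.** Let $\mathfrak g$ be split. Choose a projection $\pi$ onto $\mathbf H$ and a homotopy $Q$ with
$$dQ+Qd=1-\pi,\qquad Q^2=Q\pi=\pi Q=0.$$
Let $\mathcal O=k[[t]]$ be the ring of functions on $\mathcal H$, and regard $t$ also as the tautological element of $\mathbf H[1]\otimes\mathcal O$. As in the Chen–Kuranishi construction of [Me1, 2.6], define $\Gamma$ and $\partial$ by
$$
\Gamma=t-Q(\Gamma^2),\qquad \partial t=-\pi(\Gamma^2).\tag{2}
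$$

**2.3.1. Proposition.**

(a) *$\partial^2=0$, and $\Gamma$ is an MC element over $(\mathcal O,\partial)$.*

(b) *Every MC element is gauge equivalent to a pullback of $\Gamma$ along a dg map.*

(c) *The map $\Upsilon:X\mapsto X\Gamma$ is a homotopy equivalence $\mathcal T_{\mathcal H}[-2]\to\mathfrak g_\Gamma$.*

(d) *If $\mathbf H$ and $R$ are even, then $\mathcal H(R)\to\mathsf{Def}_{\mathfrak g}(R)$ is bijective.*

**Proof.** (a) Put $r=(d+\partial)\Gamma+\Gamma^2$. From $Q\Gamma=0$ and $\pi\Gamma=t$ we get $\pi r=Qr=0$, so $r=Qdr$. Apply $Q$ to the identity
$$(d+\partial)r+[\Gamma,r]=\partial^2\Gamma.$$
This gives $r=-Q[\Gamma,r]$, and hence $r=0$ by induction on the order. Therefore $\partial^2t=\pi\partial^2\Gamma=0$.

(b) If $Q\Gamma'$ has order $j$, applying $G(Q\Gamma')$ to $\Gamma'$ raises this order, because $QdQ=Q$. So we may assume $Q\Gamma'=0$. Applying $Q$ and $\pi$ to the MC equation then gives (2) with $t$ replaced by $\pi\Gamma'$.

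(c) Differentiating the MC equation gives $d_\Gamma(X\Gamma)=[\partial,X]\Gamma$. Since $\pi\Upsilon=1$, the map $\Upsilon$ is a split injection of graded modules. On its cokernel, $[d_\Gamma,Q]$ is the identity plus an operator which raises the order. So it is invertible, and the cokernel is contractible.

(d) Suppose $G(a)\cdot\Gamma(t_1)=\Gamma(t_2)$ with $a$ of order $j$. Applying $\pi$ gives $t_1\equiv t_2$ modulo order $j+1$, and hence $da\equiv0$. Since $\mathbf H$ is even, $a\equiv db$. Lemma 2.2.1 lets us raise the order of $a$. By induction $t_1=t_2$. $\square$

By (b), a morphism $\phi:\mathfrak g\to\mathfrak g'$ of split algebras gives a dg map $\psi:\mathcal H\to\mathcal H'$ with $\phi\Gamma\sim\psi^*\Gamma'$. The linear part of $\psi$ is the map induced on cohomology, so $\psi$ is invertible when $\phi$ is a quasi-isomorphism. Taking $\phi=1$ shows independence of the splitting. By (1), these identifications respect the induced products. This proves Theorem A except for (HM).

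## 3. Operations on homotopy Gerstenhaber algebras

**3.1. The universal family.** Let $\bar{\mathfrak u}$ be the free non-unital algebra over $\mathbb Z$ on generators $\gamma_\alpha$, $\alpha\in\mathbb N^n\setminus0$, with differential determined by
$$
d\gamma+\gamma^2=0,\qquad \gamma=\sum_\alpha\gamma_\alpha x^\alpha .
$$
Let $\bar{\mathfrak u}'$ be obtained by freely adding generators $a_\alpha$ and $da_\alpha$ for all $\alpha\in\mathbb N^n$, with $a_\alpha x^\alpha$ of degree 0 in the shifted grading. Adjoining units gives $\mathfrak u$ and $\mathfrak u'$.

These algebras are graded by the total index $\alpha$ and by the number of letters $a_0,da_0$. Each weight component has finite rank. Let $\pi$ be the morphism to $\mathbb Z[\xi]$ which sends $\gamma$ to $x\cdot\xi$ and each $a_\alpha$ to 0.

The following theorem is an explicit form of the even $E_2$-cell structure of a polynomial ring; see [Wa, Appendix B] and the references there, and [Ho]. For bar constructions of free brace algebras, compare [Yo].

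**3.1.1. Theorem.** *The maps $\pi:\mathfrak u\to\mathbb Z[\xi]$ and $\pi:\mathfrak u'\to\mathbb Z[\xi]$ are quasi-isomorphisms.*

**Proof.** Let $V$ be the span of the generators, and let $B$ be $B\bar{\mathfrak u}$ or $B\bar{\mathfrak u}'$. Write $\bar B$ for the span of the non-empty words. We first show that the algebra map $T(V)\to B$ is a quasi-isomorphism. The filtration by the number of generators is finite in each weight. So we may drop the quadratic term of $d\gamma$, which makes $V$ a subcomplex.

Let $N\subset\bar B$ be spanned by the trees with black root and by the words of length $\ge2$. The differential of a word $\omega$ of length $r\geq2$ is the black-rooted tree $m_r(\omega)$ plus words of length $\ge2$. Hence $N=B^{\ge2}\oplus dB^{\ge2}$ is an acyclic subcomplex.

The quotient $\bar B/N$ has the white-rooted trees $v\{\omega\}$ as a basis, and $v\cdot\omega\equiv v\{\omega\}$ modulo $N$. Thus multiplication $V\otimes B\to\bar B$ is a quasi-isomorphism. Induction on the weight proves the claim about $T(V)$.

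Now restore the full differential. The pairs $a_\alpha,da_\alpha$ do not contribute to the cohomology of $T(V)$. Without them, $T(V)$ is the cobar complex computing $\mathrm{Ext}_{\mathbb Z[x]}(\mathbb Z,\mathbb Z)$, the exterior algebra on the $\gamma_\alpha$ with $|\alpha|=1$. The bar construction of the augmentation ideal of $\mathbb Z[\xi]$ has cohomology the exterior algebra on the $[\xi_i]$. The composite of $T(V)\to B$ with $B\pi$ is multiplicative and matches these generators. Hence $B\pi$ is a quasi-isomorphism.

Finally, words of length $\geq2$ in a given weight involve only smaller weights. Induction on the weight and the five lemma show that $\pi$ is a quasi-isomorphism. $\square$

In each weight, $\ker\pi$ is a bounded acyclic complex of free abelian groups. So it has a weight-preserving contraction $Q$, and both algebras are split.

**3.1.2. Corollary.** *For $W=\sum w_\alpha\xi^\alpha$ with indeterminate coefficients there is an MC element $\lambda(W)$ of $\mathfrak u$ over $\mathbb Z[[w]]$ with $\pi\lambda(W)=W$. Two MC elements of $\mathfrak u$, or of $\mathfrak u'$, with the same image under $\pi$ are gauge equivalent.*

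**Proof.** Take for $\lambda$ the solution (2). Here $\partial=0$, because an odd primitive element has zero shuffle square. If two lifts differ by a term $c$ of order $j$, then $c\equiv dQc$ modulo order $j+1$. The transformation $G(Qc)$ removes this term and has $\pi$-image 1. $\square$

**3.2. The Hertling–Manin identity.** Let $x_1,\dots,x_4,\varepsilon,\varepsilon'$ be even parameters of square zero. For an MC element $F$ depending on them, put
$$
\tau F=(F+\varepsilon\,\partial_1F\circ\partial_2F)\big|_{x_1=x_2=0},\qquad
\tau'F=(F+\varepsilon'\,\partial_3F\circ\partial_4F)\big|_{x_3=x_4=0},
$$
using the twisted products. By (1), both operations respect gauge equivalence. We claim that
$$\tau'\tau F\sim\tau\tau'F.\tag{3}$$

For $F=\gamma$ the two sides differ by $\varepsilon\varepsilon'$ times a cocycle of weight $(1,1,1,1)$. Both sides map to $\varepsilon\xi_1\xi_2+\varepsilon'\xi_3\xi_4$ under $\pi$. By Theorem 3.1.1 the cocycle is a coboundary in that weight, and hence in the subalgebra generated by the $\gamma_\alpha$ with $x^\alpha$ squarefree. For general $F$, the coefficients of $F-F(0)$ define a morphism from this subalgebra to $\mathfrak g_{F(0)}$. This proves (3).

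Transfer $\circ$ to $\mathcal T_{\mathcal H}$ by a homotopy inverse of $\Upsilon$. Let $X_1,\dots,X_4$ be even vector fields commuting with $\partial$, and put
$$U=X_1\circ X_2,\qquad U'=X_3\circ X_4,\qquad E_i=1+x_iX_i,\qquad F=E_1E_2E_3E_4\Gamma .$$
The $E_i$ are dg automorphisms of the coefficient ring. If such an automorphism has the form $E=E_0(1+x_1Y_1+x_2Y_2+\cdots)$, with $E_0$ independent of $x_1,x_2$, then
$$\tau(E\Gamma)\sim E_0(1+\varepsilon\,Y_1\circ Y_2)\Gamma.$$
The same rule holds for $\tau'$.

To compute $\tau F$, take $E_0=E_3E_4$ and $Y_i=X_i-x_3[X_3,X_i]-x_4[X_4,X_i]+\cdots$. To apply $\tau'$ to the result, take $E_0=1+\varepsilon U$ and $Y_j=X_j+\varepsilon P_j$ for $j=3,4$, where $P_j=P_{X_j}(X_1,X_2)$. Thus
$$
\tau'\tau F\sim(1+\varepsilon U)\big(1+\varepsilon'U'+\varepsilon\varepsilon'(P_3\circ X_4+X_3\circ P_4)\big)\Gamma .
$$
In the other order, $\tau'F\sim E_1E_2(1+\varepsilon'U')\Gamma$, and so
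$$
\tau\tau'F\sim(1+\varepsilon'U')\big(1+\varepsilon U+\varepsilon\varepsilon'([X_1,U']\circ X_2+X_1\circ[X_2,U'])\big)\Gamma .
$$
These two automorphisms differ by the factor $1+\varepsilon\varepsilon'Z$, where
$$Z=P_3\circ X_4+X_3\circ P_4-P_{U'}(X_1,X_2).$$
By (3), $\Gamma+\varepsilon\varepsilon'Z\Gamma\sim\Gamma$. Lemma 2.2.3 and Proposition 2.3.1(c) show that $Z$ is exact, which is (HM). Odd fields are reduced to even ones by multiplying them by new odd constants. This completes the proof of Theorem A. $\square$

**3.3. Proof of Theorem B.** Let $F(x)$ solve the MC equation in any homotopy Gerstenhaber algebra $\mathfrak a$ over $R$. There is a unique morphism $\phi_F:\mathfrak u\otimes R\to\mathfrak a_{F(0)}$ sending $\gamma$ to $F-F(0)$. Define
$$
\Lambda_WF:=F(0)+\phi_F\,\lambda(W).\tag{4}
$$
This formula commutes with morphisms, base change and twisting.

*Step 1: gauge invariance.* Let $F'=G(a)\cdot F$, where $a=\sum a_\alpha x^\alpha$ and $a_0\in\mathfrak g[1]\otimes\mathfrak m$. These coefficients extend $\phi_F$ to $\mathfrak u'$. With a new variable $s$ of degree 0, put
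$$\gamma'=G\Big(sa_0+\sum_{\alpha\ne0}a_\alpha x^\alpha\Big)\cdot\gamma.$$
Both $\Lambda_W\gamma$ and $\Lambda_W\gamma'$ map to $W$ under $\pi$. So they are gauge equivalent over $R[[s]]$ by Corollary 3.1.2. Since $Q$ preserves weights, the coefficient of $s^j$ in this equivalence contains $j$ letters $a_0,da_0$. Its image under $\phi_F$ therefore has order $\ge j$. We may put $s=1$, and we obtain $\Lambda_WF\sim\Lambda_WF'$.

*Step 2: (L1) and (L2).* Consider a rule which assigns to each $F$ an MC solution $\Theta(F)\equiv F(0)$ modulo $\mathfrak m$, and which commutes with morphisms and twisting. Then $\Theta(F)=F(0)+\phi_F\Theta(\gamma)$ and $\pi\Theta(\gamma)=\Theta(x\cdot\xi)$. Corollary 3.1.2 gives the following principle.

> $(\star)$ Two such rules which agree on the family $x\cdot\xi$ in the commutative algebra $R[\xi]$ agree on every family, up to gauge equivalence.

Now $\Lambda_W(x\cdot\xi)=W$. On this family both sides of (L1) equal $c\cdot\xi$. Both sides of (L2), with any fixed bracketing of the products, equal $W+\varepsilon H$. So (L1) and (L2) hold.

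*Step 3: commutative algebras.* We claim that $\Lambda_WF=W*F$ when $\mathfrak a$ is commutative. It suffices to treat $F=\sum_{\alpha\ne0}f_\alpha x^\alpha$ with $\mathfrak a=\mathbb Z[f_\alpha]$, and $W=\sum w_\alpha\xi^\alpha$. Everything is even, so the gauge group is trivial. Write $w_i$ for the coefficient of $\xi_i$. By (L1) and (L2), the series $\Phi(W)=\Lambda_WF$ satisfies
$$
\Phi(c\cdot\xi)=F(c),\qquad \frac{\partial\Phi}{\partial w_\alpha}=\prod_i\Big(\frac{\partial\Phi}{\partial w_i}\Big)^{\alpha_i}.\tag{5}
$$
So does $W*F$, since its derivative in $w_\alpha$ is the value of $\xi^\alpha$ at the critical point. Over a torsion-free ring, (5) determines $\Phi$ by induction on the degree in the variables $w_\alpha$ with $|\alpha|\ne1$. This proves the claim.

*Step 4: (L3).* By Step 3,
$$\Lambda_W\Lambda_S(x\cdot\xi)=\Lambda_WS=W*S=\Lambda_{W*S}(x\cdot\xi).$$
Now apply $(\star)$.

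*Step 5: completeness.* A natural operation is determined by its value on the family $\gamma$ in $\mathfrak u\otimes k$, since every family over $k[[x]]$ is an image of $\gamma$. By Corollary 3.1.2 this value is the class of some $\lambda(W)$. So the operation is $\Lambda_W$.

The remaining assertions follow from Propositions 2.2.2 and 2.3.1. $\square$

**3.4. Remark.** The $C_\infty$-structure of [Me1] cannot be retained over all rings. Let $\mathfrak g$ be the normalized cochain algebra of $S^3/Q_8$ over $K=\overline{\mathbb F}_2$, with its usual braces [GV]. The dual of $H^0$ of its reduced bar construction is the completed group algebra, which is $K[Q_8]$.

If $\mathfrak g$ had a minimal $C_\infty$-model, the shuffle product would make $K[Q_8]$ a primitively generated Hopf algebra. By the Milnor–Moore theorem it would be the restricted enveloping algebra of a non-abelian nilpotent Lie algebra $L$ of dimension 3. The centre of $L$ is $Kz$ with $z^2=0$, and squaring defines a quadratic form $L/Kz\to Kz$. This form has a non-trivial zero $v$. Then $K[Q_8]$ would be free over $K[v,z]/(v^2,z^2)$, so the trivial module would have unbounded Betti numbers. This contradicts the periodicity of the cohomology of $Q_8$.

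## 4. Legendre structures and spectral covers

**4.1. Proof of Theorem C(i).** Choose coordinates on the $F$-manifold $M$, with dual variables $\eta$, and regard $\mathrm{id}_M$ as a family. By (L1) and (L3),
$$\Lambda_WF=\Lambda_{W*(F\cdot\eta)}(\mathrm{id}_M).\tag{6}$$
The series $\Lambda_W(\mathrm{id}_M)$ satisfies (5), with products taken in the tangent algebra. This gives uniqueness over torsion-free rings.

Now let $k\supset\mathbb Q$. For $H\in k[\xi]$ consider the evolutionary vector field $D_HF=H(\partial_1F,\dots,\partial_nF)$. We show that these fields commute. Take two monomials, and write their values as
$$U=X_1\circ\dots\circ X_r,\qquad U'=Y_1\circ\dots\circ Y_s,$$
where the $X_a$ and $Y_b$ are first derivatives of $F$. Let $U_a$ and $U'_b$ be the products with the indicated factor omitted.

In the commutator, the second derivatives of $F$ cancel by commutativity and associativity. Regard the $X_a$ and $Y_b$ as constant vector fields. What remains is
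$$
[U,U']-\sum_bU'_b\circ[U,Y_b]-\sum_aU_a\circ[X_a,U']
=\Big(\mathrm{Lie}_U\mu_s-\sum_aU_a\circ \mathrm{Lie}_{X_a}\mu_s\Big)(Y_1,\dots,Y_s),
$$
where $\mu_s$ is the $s$-fold product. By (HM), the map $Z\mapsto\mathrm{Lie}_Z\mu_s$ is a derivation for $\circ$. So this expression vanishes.

Put $\Lambda_WF=(\exp(D_W)F)(0)$. Then (L1) is Taylor's formula, and (L2) follows from commutativity of the flows. As functions of $W$, both sides of (L3) have multiplicative differential, and they agree for linear $W$. They are equal by uniqueness for (5). $\square$

**4.2. Proof of Theorem C(ii).** Let $A$ be an even test algebra, free of finite rank over $k$. Let $\mathcal G(A)$ be the group of transformations $\kappa:(x',\eta,z')\mapsto(x,\xi,z)$ over $A$ which preserve $\theta$, commute with translations of $z$, and are the identity modulo $\mathfrak m_A$.

Express $S_\kappa=z-z'+x'\cdot\eta$ as a function of $(x,\eta)$. Invariance of $\theta$ gives $dS_\kappa=\xi\cdot dx+x'\cdot d\eta$. For a composite,
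$$S_{\kappa\kappa'}(x,\zeta)=S_\kappa(x,\eta)-x'\cdot\eta+S_{\kappa'}(x',\zeta),$$
and the formula for $dS$ shows that the intermediate point $(x',\eta)$ is critical. Hence $S_{\kappa\kappa'}=S_\kappa*S_{\kappa'}$. By (L1) and (L3), the formula $\kappa F=\Lambda_{S_\kappa}F$ defines an action of $\mathcal G(A)$ on $\mathsf{Def}_{\mathfrak g}(A[[x]])$, natural in $A$.

For $\varepsilon^2=0$, the transformation $1+\varepsilon V_H$ has generating function $x\cdot\eta+\varepsilon H$. By (L1) and (L2),
$$(1+\varepsilon V_H)F=F+\varepsilon H(x,\partial F).\tag{7}$$
So it fixes $F$ when $H\in J_F$. If $H,H'\in J_F$, the commutator $1\pm\varepsilon\varepsilon'V_{\{H,H'\}}$ also fixes $F$. By (7) and Lemma 2.2.3, $\{H,H'\}\in J_F$.

Now suppose that $p=0$ in $k$ and $H\in J_F$. Put $A=k[\varepsilon_1,\dots,\varepsilon_p]/(\varepsilon_i^2)$. The elementary symmetric functions $\sigma_j$ of the $\varepsilon_i$ satisfy $\sigma_i\sigma_j=\binom{i+j}{i}\sigma_{i+j}$, so they span a subalgebra $A_0$. The element
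$$
\kappa=\prod_{i=1}^p(1+\varepsilon_iV_H)=\sum_{j=0}^p\sigma_jV_H^j
$$
lies in $\mathcal G(A_0)$ and fixes $F$ over $A$.

It also fixes $F$ over $A_0$. Indeed, suppose $\kappa F$ is represented by $F+\sigma_jZ_j+\sigma_{j+1}Z_{j+1}+\cdots$. Lemma 2.2.3 gives $Z_j=d_Fa$. The gauge transformation $G(\sigma_ja)$ is defined over $A_0$ and removes this term, and we continue with $j+1$.

Since $p$ divides $\binom pi$ for $0<i<p$, there is a homomorphism $A_0\to k[\varepsilon]/(\varepsilon^2)$ with $\sigma_p\mapsto\varepsilon$ and $\sigma_i\mapsto0$ for $0<i<p$. It sends $\kappa$ to $1+\varepsilon V_H^p=1+\varepsilon V_{H^{[p]}}$. By (7) and Lemma 2.2.3, $H^{[p]}\in J_F$. $\square$

From now on $k=K[u^{\pm1}]$. We use $u$ to move even elements to degree zero, and omit it from the notation.

**4.3. Example (dihedral $F$-manifolds).** The manifold $I_2(n)$ has coordinates $t_1,t_2$, unit $\partial_1$, and $\partial_2\circ\partial_2=t_2^{n-2}\partial_1$. Its spectral cover is cut out by $\xi_1-1$ and $H=\xi_2^2-t_2^{n-2}$. These Poisson commute, so (HM) holds in every characteristic.

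Let $p=\operatorname{char}K$ be odd and divide $n$. Consider the curve $t_1=0$, $\xi_1=1$, $t_2=s^2$, $\xi_2=s^{n-2}$ in the cover. Along it $V_H$ restricts to $v+\omega(v)\partial_z$, where
$$v=-s^{n-3}\partial_s,\qquad\omega=\xi_2\,dt_2=2s^n\,ds/s .$$
We have $v(s^n)=0$, and Jacobson's formula gives $v^p(s)/s=v^{p-1}(vs/s)+(vs/s)^p$. Hence, along the curve,
$$H^{[p]}=v^{p-1}(\omega(v))-\omega(v^p)=-2s^n(vs/s)^p\ne0 .$$
By Theorem C(ii), $I_2(n)$ is not the $F$-manifold of any $\mathfrak g$.

## 5. Invariants of hypersurface singularities

In this section test algebras are ungraded and finite-dimensional over $K$. A *coordinate change* over $R$ is an automorphism of $R[[y]]$ which is the identity modulo $\mathfrak m$.

**5.1. The algebra $\mathfrak g_f$.** Let $C^\bullet$ be the normalized continuous Hochschild complex of $K[[y]]$. Define $\mathfrak g_f$ by twisting $(\bigoplus_rC^r)[u^{\pm1}]$ by the 0-cochain $uf$. In any characteristic, the Koszul resolution identifies the cohomology of $C^\bullet$ with polyvector fields. The filtration by canonical truncations is exhaustive and bounded below, and it leads to the Koszul complex of the regular sequence $\partial_if$. So the cohomology of $\mathfrak g_f$ is $\mathrm{Jac}(f)=K[[y]]/(\nabla f)$, in even degrees (cf. [Dy]). Write $M_f=\mathcal H(\mathfrak g_f)$.

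The 0-cochains form a commutative subalgebra, so each $h\in\mathfrak m[[y]]$ gives a point $[f+h]\in M_f(R)$. A coordinate change $1+a$ acts as the gauge transformation $G(a)$. Indeed, the equation $dG=Gh-h'G$ can be checked after applying $\mathrm{pr}$, where it says that $1+a$ is multiplicative and $f+h'=(1+a)(f+h)$.

Let the $\varphi_i$ represent a basis of $\mathrm{Jac}(f)$. By induction on the order, a coordinate change takes any $f+h$ to the form $f+\sum t_i\varphi_i$. This unfolding maps isomorphically to $M_f$, since it does so on tangent spaces. Therefore
$$M_f(R)=\{f+h\}/\text{coordinate changes}.$$
The tangent algebra at $[F]$ is $R[[y]]/(\nabla_yF)$, and $\Lambda_W[F]=[W*F]$ by Step 3 of Sect. 3.3. In characteristic $p$, adding $y^p$ to the unfolding of $y^{p+1}$ changes no partial derivative. This gives the example stated after Theorem D.

The next lemma is Tougeron's classical argument.

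**5.2. Lemma.** *If $f\in(y)^3$ and $f'-f\in(\nabla f)^2$, then $f$ and $f'$ are right equivalent.*

**Proof.** Write $f'-f=\nabla f^{T}b\,\nabla f$ and $f(y+z)=f+z\cdot\nabla f+z^TC(y,z)z$. The entries of $C$ lie in $(y,z)$, so the equation $A+A^TC(y,A\nabla f)A=b$ is solved by iteration. Then $y\mapsto y+A\nabla f$ is an automorphism taking $f$ to $f'$. $\square$

In particular, every $f$ in Theorem D is right equivalent to a polynomial.

**5.3. Proof of Theorem D: injectivity.** Let $\Theta:M_f\to M_{f'}$ be an isomorphism of Legendre $F$-manifolds, with $f$ a polynomial. Put $F=f(y)+x\cdot y$ and write $\Theta[F]=[F'(x,y')]$. The differential of $\Theta$ is an isomorphism of the Jacobian algebras over $K[[x]]$ which sends $y_i$ to $\partial F'/\partial x_i$.

The embedding dimensions of $\mathrm{Jac}(f)$ and $\mathrm{Jac}(f')$ are the numbers of variables. So these numbers agree, and the $\partial F'/\partial x_i$ may be taken as new coordinates $y$. After this change, $\nabla_yF$ and $\nabla_yF'$ generate the same ideal $I=(x+\nabla f)$, and $\nabla_x(F'-F)\in I$. Let $q(y)$ be the class of $F'-F$ in $K[[x,y]]/I=K[[y]]$. We have $q(0)=0$, and we show that $q=0$.

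Put $c=1+\varepsilon$ with $\varepsilon^2=0$. Multiplication by $c$ acts on both manifolds. On both,
$$\Lambda_W\circ c=c\circ\Lambda_{W'},\qquad W'(\xi)=c^{-1}W(c\xi).$$
Hence $\sigma=c^{-1}\Theta^{-1}c\,\Theta$ commutes with every $\Lambda_W$. Moreover $\sigma[F]=[F+\varepsilon q]$. Applying $\Lambda_h$ gives
$$\sigma[f+h]=[f+h+\varepsilon q]$$
for every polynomial $h$ with nilpotent coefficients.

Take $h=f(y+a)-f(y)$ over $K[a]/(a)^N$, so that $[f+h]=[f]$. Translating back, we get $[f+\varepsilon q(y-a)]=[f+\varepsilon q(y)]$. This means that $q(y-a)-q(y)\in(\nabla f)$. At $y=0$ we obtain $q(-a)=0$ modulo $(a)^N$ for every $N$. So $q=0$.

Thus $F'-F$ and its $x$-derivatives lie in $I$. Since $(x+\nabla f,\,y)$ is a coordinate system, $F'-F\in I^2$. Put $x=0$ and apply Lemma 5.2. $\square$

**5.4. Proof of Theorem D: the image.** The spectral cover of $M_f$ is smooth, because the $y_i$ can be included among the $\varphi_i$. Conversely, let $M$ be as in the theorem, with unit $e$, and let $\mathfrak n$ be the maximal ideal of $T_0M$. Choose $F\in M(K[[x]])$ such that the $\partial_iF(0)$ lift a basis of $\mathfrak n/\mathfrak n^2$.

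*Step 1: the map $K[[y]]\to F^*\mathcal T_M$, $y_i\mapsto\partial_iF$, is an isomorphism.* By (HM), the ideal of the spectral cover in $T^*M$ is closed under the Poisson bracket; the computation in [HMT] involves no division. So the tangent space of the cover at its closed point is Lagrangian. Its vertical part is the annihilator of $Ke+\mathfrak n^2$, and hence its projection to $T_0M$ is $Ke+\mathfrak n^2$. This is complementary to the image of $dF(0)$. The pullback of the cover along $F$ is therefore smooth, with coordinates $y_i$.

*Step 2: the map $\Phi(h)=\Lambda_hF$ extends from $\mathfrak m[y]$ to $\mathfrak m[[y]]$.* Suppose $\mathfrak n^r=0$ and $\mathfrak m^s=0$. Let $H(y)$ be the list of monomials of degree $r$, and put $F'(x,x')=\Phi(x\cdot y+x'\cdot H(y))$. Then $\nabla_{x'}F'(0)=0$. By (L3) and (6),
$$\Phi\big(W(y,H(y))\big)=\Lambda_{W(\xi,\xi')}F'=\Lambda_{W*(F'\cdot\eta)}(\mathrm{id}_M).$$
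At the critical point, $\xi'=\nabla_{x'}F'\cdot\eta$ has coefficients in $\mathfrak m$. So terms of $W$ in $(\xi')^{s+1}$ have no effect, and $\Phi(h)$ depends only on $h$ modulo $(y)^{r(s+1)}$. By (L3), the resulting extension takes $W*{}$ to $\Lambda_W$.

*Step 3: construction of $f$.* Let $\psi$ be a coordinate change. By Step 1 and induction on the order, there is a unique $c_\psi\in\mathfrak m[[y]]$ with
$$\Phi\big(x\cdot\psi(y)+c_\psi(y)\big)=F(x).$$
Applying $\Lambda_h$ and using Step 2 gives $\Phi(h\circ\psi+c_\psi)=\Phi(h)$ for all $h$. Uniqueness then gives the cocycle identity $c_{\psi\circ\psi'}=c_\psi\circ\psi'+c_{\psi'}$.

Write $c_a$ for the value on the translation by $a$, and define $f(a)=c_a(0)$. The cocycle identity gives $c_a(y)=f(y+a)-f(y)$. Its first-order term says that $x=-\nabla f(y)$ in $F^*\mathcal T_M$. Hence $T_0M=\mathrm{Jac}(f)$. The $y_i$ generate $\mathfrak n$ minimally, so $\nabla f\in(y)^2$. As $f(0)=0$ and $\operatorname{char}K\ne2$, we have $f\in(y)^3$.

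*Step 4: invariance.* The cocycle $c'_\psi=c_\psi-(f\circ\psi-f)$ vanishes on translations. Since $x=-\nabla f$, it also vanishes to first order in $\psi-\mathrm{id}$. We show that it vanishes on all polynomial $\psi$. Composing with translations on both sides reduces this to the vanishing of the homomorphism $\chi(\psi)=c'_\psi(0)$ on changes which fix the origin.

For $\psi$ of bounded degree, $\chi$ is a power series in the coefficients of $\psi-\mathrm{id}$. It is invariant under conjugation by the formal diagonal torus. Scalars act with weights of one sign on all non-linear coefficients, so $\chi$ depends only on the linear part. Torus invariance also makes it vanish on elementary matrices. On each factor of the torus it is a homomorphism $\widehat{\mathbb G}_m\to\widehat{\mathbb G}_a$ with zero derivative. Such a homomorphism is zero: this is clear in characteristic 0, and in characteristic $p$ it follows from $\chi(1+s^p)=p\,\chi(1+s)=0$. Hence $\chi=0$.

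By Step 2, $\Phi(h)$ now depends only on the class of $f+h$ under all coordinate changes. So $\Phi$ defines a map $M_f\to M$ which commutes with the operations and is an isomorphism on tangent spaces. It is an isomorphism of Legendre $F$-manifolds. $\square$
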